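\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{corollaryc}{Corollary C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem*{theoreme}{Theorem E}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\newcommand{\F}{\mathbb F}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Polynomial rank bounds for commutators]{Polynomial rank bounds for commutators with arbitrary groups of automorphisms}
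\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group $A$ act on a finite group $G$, and suppose that every subgroup generated by commutators $[g,a]$, with $g\in G$ and $a\in A$, is $r$-generated. With no further assumption on $G$ or $A$, we prove that $[G,A]$ has a normal subgroup $E$ such that $[G,A]/E$ has rank $O(r^3\log 2r)$, where $E$ is a central product of $O(r^2)$ groups $SL_2(q)$ or $PSL_2(q)$ on whose projective lines $A$ induces semiregular groups. If $A$ is a Carter subgroup or a Sylow subgroup of $G$, the bound becomes $O(r^2\log 2r)$. The exponents $3$ and $2$ are best possible. Acciarri, Guralnick, Khukhro, and Shumyatsky had obtained unspecified bounds for Carter subgroups and in several other special cases. The proofs use the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

The (Pr\"ufer) rank $\rk G$ of a finite group $G$ is the smallest number $r$ for which all subgroups of $G$ are $r$-generated. Let a finite group $A$ act on $G$ by automorphisms; for instance, $A$ may be a subgroup acting by conjugation. The set $I_G(A)$ of commutators $[g,a]=g^{-1}g^a$, with $g\in G$ and $a\in A$, generates $[G,A]$. If $\rk[G,A]\le r$, then certainly
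\begin{equation}\tag{$*_r$}
\text{every subgroup generated by a subset of $I_G(A)$ is $r$-generated.}
\end{equation}
This paper is about the converse.

C.~Acciarri, R.~Guralnick, E.~Khukhro, and P.~Shumyatsky \cite[Theorem~B]{agks3} treated the case where $A$ is a Carter subgroup of $G$, that is, a self-normalizing nilpotent subgroup; then $[G,A]=G'$. They proved that $(*_r)$ bounds $\rk G'$ in terms of $r$ and the ranks of the composition factors $PSL_2(q)$ with $q\equiv7\pmod 8$. We remove all assumptions on $A$, locate the obstructions inside the group, and find the growth of the bound up to a logarithm.

Throughout, $r$ is a positive integer and the constants implied by $O(\cdot)$ are absolute. We fix a sufficiently large absolute constant $c$ and call a simple group \emph{large} if it is $PSL_2(p^e)$, with $p$ prime and $e>cr$. We write $E$ for the product of those components (subnormal quasisimple subgroups) $L$ of $[G,A]$ for which $L/Z(L)$ is large. A subgroup of $PGL_2(q)$ is \emph{semiregular} if none of its nontrivial elements fixes a point of the projective line over $\F_q$.

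\begin{theorema}
Let $A$ be any group acting on a finite group $G$ and satisfying $(*_r)$. Then
\begin{enumerate}
\item[\rm(a)] $[G,A]/E$ has rank $O(r^3\log 2r)$;
\item[\rm(b)] $E$ has $O(r^2)$ components. Each component $L$ is normalized by $A$, and $A$ induces on $L/Z(L)\cong PSL_2(q)$ a semiregular (possibly trivial) subgroup of $PGL_2(q)$.
\end{enumerate}
In particular, $\rk[G,A]=O(r^3\log 2r+r^2l)$, where $l$ is the maximum rank of a composition factor of $[G,A]$ of the form $PSL_2(q)$.
\end{theorema}

In the situation of \cite{agks3} we obtain more. Let $n_2$ denote the $2$-part of an integer $n$.

\begin{theoremb}
Let $A$ be a Carter subgroup of a finite group $G$ satisfying $(*_r)$. Then
\begin{enumerate}
\item[\rm(a)] $G'/E$ has rank $O(r^2\log 2r)$;
\item[\rm(b)] $G=EC_G(E)$, and $E$ has at most $r$ components. Each is isomorphic to $SL_2(q)$ or $PSL_2(q)$ with $q\equiv7\pmod 8$ and $(q+1)_2\le 2r$.
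\end{enumerate}
In particular, $\rk G'=O(r^2\log 2r+rl)$, where $l$ is the maximum rank of a composition factor $PSL_2(q)$ with $q\equiv7\pmod 8$ and $(q+1)_2\le 2r$.
\end{theoremb}

The condition on $q$ is exact up to a constant: every $PSL_2(q)$ with $q\equiv7\pmod8$ satisfies the hypothesis with $r=3(q+1)_2$.

\begin{corollaryc}
Suppose that $(*_r)$ holds.
\begin{enumerate}
\item[\rm(a)] If $A$ is a $\pi$-group and $G$ is $\pi$-soluble, in particular if $(|A|,|G|)=1$, then $\rk [G,A]=O(r^3\log 2r)$.
\item[\rm(b)] If $A$ is a Sylow subgroup of $G$, then $[G,A]/E$ has rank $O(r^2\log 2r)$.
\end{enumerate}
\end{corollaryc}

The exponents of $r$ in these bounds cannot be lowered, even for soluble groups (\S\,\ref{s-ex}). We do not know whether the logarithm is needed. Removing it would improve the bound of A.~Lubotzky and A.~Mann for the rank of the Schur multiplier of a $p$-group (Remark~\ref{r-log}).

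Two results obtained on the way may be useful elsewhere. The first extends \cite[Theorems~E and~F]{agks3}, which concern inner automorphisms of prime order, to all automorphisms.

\begin{theoremd}
Let $S$ be a finite simple group and $1\ne A\le\Aut S$. If $(*_r)$ holds, then either $\rk S=O(r^2)$, or $S=PSL_2(q)$ and $A$ is a semiregular subgroup of $PGL_2(q)$. Conversely, in the latter case $(*_r)$ holds with $r=3|A|$.
\end{theoremd}

The second is a linear analogue of a theorem of C.~Praeger \cite{pr}, and it is the source of the sharp exponents.

\begin{theoreme}
There is an absolute constant $\delta>0$ such that $\dim[V,W]\ge\delta\dim V$ whenever $W$ is a nontrivial Sylow subgroup or Carter subgroup of a finite irreducible subgroup of $GL(V)$.
\end{theoreme}

Condition $(*_r)$ was studied for a single coprime automorphism by Acciarri, Guralnick, and Shumyatsky \cite{ags}. The authors of \cite{agks3} earlier bounded $\rk[G,A]$ for coprime $A$ and for Sylow $p$-subgroups of $p$-soluble groups \cite{agks1}, and for $\pi$-groups acting on $\pi$-soluble groups \cite{agks2}. All these results are stated with unspecified bounding functions, and we do not use them. We do borrow ideas from these papers: the passage to a powerful subgroup, the treatment of permuted simple factors, and the plan of finding many commutators in one unipotent subgroup. The counting in \S\,\ref{s-sol} is in the spirit of the work of D.~Segal and A.~Shalev \cite{ss} on groups with bounded conjugacy classes, and Lemma~\ref{l-prime} adapts an argument of R.~Gow~\cite{gow}.

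\section{Preliminaries}

Groups are finite, apart from algebraic and general linear groups, and simple groups are non-abelian. ``Bounded'' means bounded by an absolute constant, and $\delta$ denotes a positive absolute constant, not always the same. We use standard properties of the simple groups from \cite{gls}. In particular, they are $2$-generated, their Schur multipliers have rank at most $2$, and their outer automorphism groups have bounded rank.

Condition $(*_r)$ passes to subgroups of $A$ and to the sections of $G$ invariant under them. Since $[g,x]=(x^g)^{-1}x$, we have $I_G(x)=\{y^{-1}x\mid y\in x^G\}$. Also $I_G(x^g)=I_G(x)^g$ for $g\in G$.

\subsection*{Rank}
Let $\gen H$ be the least number of generators of $H$, and $\rk_pH$ the rank of a Sylow $p$-subgroup. Both $\rk$ and $\rk_p$ are subadditive in extensions, and
\begin{equation}\label{e-gl}
\rk H\le 1+\max_p\rk_pH
\end{equation}
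by \cite{gu,luc}. Every $p$-subgroup of $\mathrm{Sym}(n)$ has order at most $p^n$. In characteristic other than $p$, a finite $p$-subgroup of $GL_n$ is monomial over the algebraic closure, so it has rank at most $2n$.

A $p$-group $N$ is \emph{powerful} if $N'\le N^p$ for odd $p$, or $N'\le N^4$ for $p=2$. In that case $\rk N=\gen N$ \cite{lm}. We also need the P\'alfy--Wolf theorem \cite{pa,wo}: if $V$ is a finite vector space, then a soluble completely reducible subgroup of $GL(V)$ has order at most $|V|^{9/4}$.

\subsection*{Carter subgroups and pronormality}
A subgroup $W$ of $H$ is \emph{pronormal} if $W$ and $W^h$ are conjugate in $\langle W,W^h\rangle$ for every $h\in H$.

\begin{theorem}[Praeger \cite{pr}]\label{t-pr}
A nontrivial pronormal subgroup of a transitive permutation group fixes fewer than half of the points.
\end{theorem}

\begin{theorem}[Vdovin \cite{vd}]\label{t-vd}
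Any two Carter subgroups of a finite group are conjugate, and homomorphisms map Carter subgroups onto Carter subgroups of the image.
\end{theorem}

Thus a Carter subgroup $A$ of $G$ is pronormal. Moreover, $G=\langle A^G\rangle$ and $G'=[G,A]$; see \cite[\S\,2]{agks3}.

\subsection*{Conjugacy classes}
M.~Liebeck and A.~Shalev \cite{ls} proved that if $D$ is a normal subset of a simple group $S$ with $|D|>1$, then $D^m=S$ for some $m=O(\log|S|/\log|D|)$. Taking for $D$ the union of the conjugates of $I_S(w)$, and using $2$-generation, we obtain the following.

\begin{lemma}\label{l-ls}
If $S$ is simple, $w\in\Aut S$ and $|w^S|\ge|S|^{\varepsilon}$ with $\varepsilon>0$, then $S$ is generated by $O(1/\varepsilon)$ elements of the form $(w^g)^{-1}w^h$ with $g,h\in S$.
\end{lemma}

For an automorphism $x$ of $G$, let $\rho_p(G,x)$ be the maximum of $\gen J$ over the $p$-subgroups $J$ generated by subsets of $I_G(x)$. The next lemma replaces the character estimates used in \cite{agks3}.

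\begin{lemma}\label{l-count}
Let $x\in\Aut G$ and $\rho=\rho_p(G,x)$. Let $U\le G$ have a normal series of length $s$ whose factors are elementary abelian $p$-groups. Then
\begin{enumerate}
\item[\rm(a)] $|H:C_H(x)|\le p^{\rho s}$ for every $H\le G$ with $I_H(x)\subseteq U$;
\item[\rm(b)] $|U|\le p^{\rho s}|C_G(x)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=U_0\ge\dots\ge U_s=1$ be the series, and let $z\in x^G$. The elements $y^{-1}z$ with $y\in x^G\cap zU_i$ lie in $I_G(z)\cap U_i$, so they generate a $\rho$-generated subgroup of $U_i$. Hence $x^G\cap zU_i$ meets at most $p^\rho$ cosets of $U_{i+1}$. It follows that a coset $zU$ contains at most $p^{\rho s}$ elements of $x^G$. For (a), note that $x^H\subseteq xU$. For (b), note that $x^G$ lies in $xG$, which is a union of $|G:U|$ cosets of $U$.
\end{proof}

\section{The soluble radical}\label{s-sol}

In this section $(*_r)$ holds, $\Gamma=G\rtimes A$, and $K=[G,A]$. Thus $K$ is normal in $\Gamma$ and is $r$-generated. We also assume that $\mu$ is a positive integer such that
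\begin{equation}\label{e-mu}
\dim V\le\mu\dim[V,A]
\end{equation}
for every abelian chief factor $V$ of $\Gamma$ in $K$ that is not centralized by $K$. A suitable $\mu$ will be found in \S\,\ref{s-chief}. These assumptions pass to $G/N$ when $N\le K$ is normal in $\Gamma$.

\begin{lemma}\label{l-step}
Let $N/N_0$ be a chief factor of an $r$-generated group $H$, with $N_0\le Z(H)$.
\begin{enumerate}
\item[\rm(a)] If $|N/N_0|=p^k$, then $[N,H]$ is a $p$-group of order at most $p^{(r+1)k}$.
\item[\rm(b)] If $N/N_0$ is a product of $k$ simple groups, then the centre of $[N,H]$ has rank at most $2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $V=N/N_0$. The group $N'$ is central and elementary abelian. Commutation embeds its dual in the space of $H$-invariant bilinear forms on $V$, which is $\Hom_H(V,V^*)$ and has dimension at most $k$. So $|N'|\le p^k$. Modulo $N'$, the subgroup $[N,H]$ is the product of the subgroups $[N,g]$, with $g$ running over $r$ generators of $H$. Each of these is a homomorphic image of $V$.

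(b) Here $[N,H]=N'$ is a central product of $k$ quasisimple groups.
\end{proof}

\begin{lemma}\label{l-central}
Let $Z$ be a central $p$-subgroup of an $r$-generated group $H$. If $H/Z$ has $a$ composition factors of order $p$ and $b$ non-abelian ones, then $\rk Z\le r+(r+1)a+2b$.
\end{lemma}

\begin{proof}
The group $Z/(Z\cap H')$ has rank at most $r$. Let $Z=N_0<\dots<N_n=H$ be part of a chief series. The subgroups $Z\cap[N_j,H]$ form a series from $1$ to $Z\cap H'$. Its $j$th factor embeds as a central $p$-subgroup in $[N_j,H]/[N_{j-1},H]$. Apply Lemma~\ref{l-step} in $H/[N_{j-1},H]$ and sum over $j$. Abelian factors $N_j/N_{j-1}$ of order prime to $p$ contribute nothing.
\end{proof}

\begin{lemma}\label{l-order}
Let $P\le K$ be a normal $p$-subgroup of $\Gamma$ with a $\Gamma$-invariant series of length $s$ whose factors are elementary abelian. Then $\log_p|[P,K]|\le4\mu r^2s$.
\end{lemma}

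\begin{proof}
Refine the series to part of a chief series of $\Gamma$. Within each of the $s$ original factors, the numbers $\dim[V,A]$ for the chief factors $V$ add up to at most $r$. By \eqref{e-mu}, those $V$ not centralized by $K$ have total dimension at most $\mu rs$. Refine further to part of a chief series $1=N_0<\dots<N_n=P$ of $K$, and put
$$D_j=[N_j,K]/[N_{j-1},K].$$
By Lemma~\ref{l-step}(a), the non-central factors $N_j/N_{j-1}$ contribute at most $(r+1)\mu rs$ to $\log_p|[P,K]|=\sum_j\log_p|D_j|$.

To deal with the central factors, choose $y_1,\dots,y_r\in I_G(A)$ generating $K$ modulo $K'K^p$. Each $y_i$ has the form $(a^g)^{-1}a$, so Lemma~\ref{l-count}(a) gives $|P:C_P(y_i)|\le p^{2rs}$. Let $N_j/N_{j-1}$ be central, and let $u\in N_j\setminus N_{j-1}$. The map $g\mapsto[u,g]$ induces a homomorphism of $K$ onto $D_j$, which is elementary abelian. Hence $D_j$ is generated by the images of the $[u,y_i]$. If the image of $[u,y_i]$ is nontrivial, then the same holds for every element of $N_j\setminus N_{j-1}$ in place of $u$. In that case $C_{N_j}(y_i)\le N_{j-1}$, so
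$$|N_j:C_{N_j}(y_i)|=p\,|N_{j-1}:C_{N_{j-1}}(y_i)|.$$
These indices never decrease with $j$, so for a given $i$ this happens at most $2rs$ times. The central factors therefore contribute at most $2r^2s$.
\end{proof}

\begin{proposition}\label{p-sol}
Let $R$ be the soluble radical of $K$, and let $K/R$ have composition length $\lambda$. Then $\rk_pR=O(\mu r^2\log(2\mu r)+r\lambda)$ for every prime $p$.
\end{proposition}

\begin{proof}
We may assume that $O_{p'}(R)=1$. Put $P=O_p(R)$. Then $R/P$ acts faithfully on $P/\Phi(P)$. As $O_p(R/P)=1$, it also acts faithfully and completely reducibly on the direct sum of those chief factors of $\Gamma$ in $P/\Phi(P)$ that $K$ does not centralize. This sum has dimension at most $\mu r$, as in the last proof. By the P\'alfy--Wolf theorem,
\begin{equation}\label{e-pw}
\log_p|R/P|\le 9\mu r/4.
\end{equation}
It remains to bound $\rk P$.

Put $P_0=P$ and $P_{i+1}=\Phi(P_i)$. Let $V$ be an elementary abelian section of $P$ between two normal subgroups of $\Gamma$. By Lemma~\ref{l-order}, $\dim[V,K]\le4\mu r^2$. So if $J$ is the image in $\operatorname{End}V$ of the augmentation ideal of $\F_pP$, then $J^{4\mu r^2+1}=0$. Since $P_i$ maps into $1+J^{2^i}$, there is $j=O(\log 2\mu r)$ such that $P_j$ centralizes every such $V$.

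The automorphisms of a group $Y$ that act trivially on an elementary abelian normal $p$-subgroup $Y_1$ and on $Y/Y_1$ form an elementary abelian $p$-group. By induction, $P_{j+i}$ centralizes every $\Gamma$-invariant section of $P$ having a $\Gamma$-invariant series with $i+1$ elementary abelian factors.

Let $N=P_{j+3}$. Put $\bar N=N/N^p$ for odd $p$, and $\bar N=N/N^4$ for $p=2$. The second centre $Z_2(\bar N)$ has such a series with at most four factors, so it is central in $\bar N$. Thus $\bar N$ is abelian and $N$ is powerful. Writing $\bar P=P/P_{j+4}$, we obtain
$$\rk P\le\rk(P/N)+\gen N\le2\rk\bar P.$$
By Lemma~\ref{l-order}, $[\bar P,K]$ has rank at most $4\mu r^2(j+4)$. By Lemma~\ref{l-central} and \eqref{e-pw}, the central section $\bar P/[\bar P,K]$ has rank $O(\mu r^2+r\lambda)$.
\end{proof}

\section{Commutators in finite simple groups}\label{s-simple}

For a simple group $S$ of Lie type in characteristic $p$ we write $S=O^{p'}(\mathbf G^F)$. Here $\mathbf G$ is a simple adjoint algebraic group of rank $d$, and $F$ is a Steinberg endomorphism with parameter $q=p^e$. For the Suzuki and Ree groups $e$ is half an odd integer. A Sylow $p$-subgroup has order $q^N$, where $N=O(d^2)$ is the number of positive roots. Finitely many simple groups can always be ignored in our estimates.

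We begin with classical groups of large dimension. Let $M$ be the natural module, over $\F=\F_q$ or $\F_{q^2}$; orthogonal groups of odd dimension are taken with $q$ odd. In the linear case $M$ carries the zero form, so that every vector is singular and every element of $GL(M)$ is an isometry. In this case a subspace and its ``orthogonal complement'' mean a suitable pair of complementary subspaces.

\begin{lemma}\label{l-class}
Let $S$ be classical with $n=\dim M\ge200$. Let $y\in\Aut S$ and $1\le k\le j=\lfloor n/100\rfloor$. Then one of the following holds:
\begin{enumerate}
\item[\rm(a)] $|y^S|\ge q^{jk}$ and $\rho_p(S,y)\ge ejk$;
\item[\rm(b)] $y$ is induced by an isometry $\hat y$ with $\dim[M,\hat y]\le6(k-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the linear case let $\tilde M=M\oplus M^*$ with its standard alternating form; otherwise let $\tilde M=M$. Then $y$ is induced by a semisimilarity of $\tilde M$, also denoted by $y$. In the linear case it preserves or interchanges $M$ and $M^*$.

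Suppose first that $M$ has a totally singular $k$-dimensional subspace $X$ with $X\cap X^y=0$. This is automatic if $y$ interchanges $M$ and $M^*$. Put $Z=X+X^y$, and let $Z_1$ be the intersection of $Z^\perp$ with a complement to $Z$ in $\tilde M$.

We construct a $j$-dimensional subspace $Y$ of $M$ (of $M^*$ in the linear case) such that $Y_1=Y+Y^y$ is totally singular and lies in $Z_1$. Given such a $Y$ of smaller dimension, we look for a nonzero vector $v$ in a complement to $Y$ with $v,v^y\in Z_1\cap Y_1^\perp$. These conditions define a subspace of codimension at most $8k+5j$, and so of dimension at least $5$. We also require that $v$ be singular and that $(v,v^y)=0$. This amounts to at most $2[\F:\F_p]$ homogeneous quadratic equations over $\F_p$, so $v$ exists by the Chevalley--Warning theorem.

For $u\in X$ and $v\in Y$ consider the isometry
$$t(u,v)\colon z\mapsto z+(z,u)v\pm(z,v)u,$$
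with the plus sign for alternating forms and the minus sign otherwise. These isometries generate a $p$-subgroup $T$ of the quasisimple classical group covering $S$. Both $T$ and $T^y$ lie in the $p$-group $Q$ of isometries acting trivially on $Y_1$, on $Y_1^\perp/Y_1$, and on $\tilde M/Y_1^\perp$. Restricting $g-1$ to $Y_1^\perp$ gives a homomorphism $\theta\colon Q\to\Hom(Y_1^\perp,Y_1)$, which takes $t(u,v)$ to $(\,\cdot\,,u)v$. Since $Z\cap Y_1=0$ and $X\cap X^y=0$, we have $|\theta(T)|=|\F|^{jk}$ and $\theta(T)\cap\theta(T^y)=0$. Hence $\theta([t,y])=\theta(t^y)-\theta(t)$ takes at least $q^{jk}$ values as $t$ runs over $T$. As $Q$ contains no nontrivial scalars, (a) follows.

Now suppose that there is no such subspace. Choose a totally singular $X\le M$ maximal subject to $X\cap X^y=0$. Then $Z=X+X^y$ has dimension at most $2(k-1)$. Embed $Z$ in a nondegenerate subspace of dimension at most $4(k-1)$, and let $M_1$ be its orthogonal complement.

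By the maximality of $X$, each nonzero singular $v\in M_1$ satisfies $v^y\in\lambda(v)v+Z$ for a unique scalar $\lambda(v)$. If $v$ and $w$ are independent, singular and orthogonal, then $\lambda(v)=\lambda(v+w)=\lambda(w)$. The graph formed by such pairs is connected, so $\lambda$ is constant. The singular vectors span $M_1$ and $\dim M_1>\dim Z$, so $\lambda\ne0$. Comparing $v$ with its scalar multiples, we see that $y$ is linear. Thus $\hat y=\lambda^{-1}y$ satisfies $[M_1,\hat y]\le Z$, whence $\dim[M,\hat y]\le6(k-1)$. A similarity whose fixed space has dimension greater than $n/2$ is an isometry, so (b) holds.
\end{proof}

\begin{proposition}\label{p-lie}
Let $S$ be of Lie type, and let $x\in\Aut S$ have prime order. Then $de=O(1+\rho_p(S,x))$, unless $S=PSL_2(q)$ and $\langle x\rangle$ is a semiregular subgroup of $PGL_2(q)$.
\end{proposition}

\begin{proof}
For classical groups of dimension at least $200$, use Lemma~\ref{l-class} with $k=1$. So assume that $d$ is bounded. The filtration by root height gives a Sylow $p$-subgroup $U$ a normal series of bounded length with elementary abelian factors. By Lemma~\ref{l-count}, it suffices either to find $H\le S$ and $U$ with $I_H(x)\subseteq U$ and $|H:C_H(x)|\ge\delta\sqrt q$, or to show that $|U|\ge\delta q|C_S(x)|$.

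If $x$ is a field or graph-field automorphism, then it normalizes some $U$ and $|C_U(x)|\le|U|^{1/2}$ \cite[Proposition~4.9.1]{gls}. We take $H=U$.

Otherwise $x$ is induced by an automorphism of the algebraic group $\mathbf G$ commuting with $F$ \cite[\S\,2.5]{gls}. Let $\mathbf H$ be $\mathbf G$, a Borel subgroup, or the unipotent radical of a parabolic subgroup. In the adjoint representation, $C_{\mathbf H}(x)$ is the intersection of a linear subspace with a variety of bounded degree. So it has boundedly many connected components.

Suppose that $x$ normalizes a proper parabolic subgroup $P$ of $S$. If $x$ is a $p$-element of $S$, let $\mathbf H$ be an $F$-stable Borel subgroup containing $x$. If not, let $\mathbf H$ be the unipotent radical of the parabolic subgroup of $\mathbf G$ corresponding to $P$. Since $C_{\Aut S}(O_p(P))\le O_p(P)$ \cite[Theorem~2.6.5]{gls}, in neither case does $x$ centralize the connected soluble group $\mathbf H$. Hence $H=\mathbf H^F\cap S$ satisfies $|H|\ge\delta q^{\dim\mathbf H}$ and $|C_H(x)|=O(q^{\dim\mathbf H-1})$. Moreover, $I_H(x)$ lies in a Sylow $p$-subgroup, as required.

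Finally, suppose that $x$ normalizes no proper parabolic subgroup. Then $x$ does not have order $p$, and $C_S(x)$ is a $p'$-group by the Borel--Tits theorem. The reductive group $C_{\mathbf G}(x)^\circ$ is therefore a torus, and $|C_S(x)|=O(q^d)$. We are done if $N\ge d+1$. If not, $\mathbf G$ has type $A_1$ and we have the stated exception.
\end{proof}

\begin{lemma}\label{l-psl}
Let $S$ be large, and let $A\le\Aut S$ satisfy $(*_r)$. Then $A$ is a semiregular subgroup of $PGL_2(q)$.
\end{lemma}

\begin{proof}
As $c$ is large, Proposition~\ref{p-lie} shows that the elements of prime order in $A$ lie in $PGL_2(q)$ and fix no points. It remains to rule out an element $y\in A\setminus PGL_2(q)$.

A power $x$ of $y$ of prime order lies in a unique cyclic subgroup $T$ of $PGL_2(q)$ of order $q+1$. So $y$ normalizes $T$, and $C_S(y)$ lies in the dihedral normalizer of $T$. The element $y$ acts on $T$ by $t\mapsto t^{p^j}$, where $e\nmid j$. Hence $|C_T(y)|$ divides $p^g-1$, where $g=\gcd(j,2e)\le2e/3$. Thus $|C_S(y)|\le2q^{2/3}$. Lemma~\ref{l-count}(b), applied to a Sylow $p$-subgroup, gives $e\le3r+3$, a contradiction.
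\end{proof}

\begin{lemma}\label{l-alt}
Let $S$ be the alternating group of degree $n\ge7$, and let $1\ne x\in\Aut S$. If $\langle x\rangle$ satisfies $(*_r)$, then $n=O(r(1+\rho_3(S,x)))$.
\end{lemma}

\begin{proof}
Let $x$ move $m$ points. There is a set $\Sigma$ of at least $m/3$ points with $\Sigma\cap\Sigma^x=\varnothing$. The commutators of $x$ with disjoint $3$-cycles on $\Sigma$ show that $\rho_3(S,x)\ge\lfloor m/9\rfloor$. There are also $\lfloor n/m\rfloor$ conjugates $x=x_1,x_2,\dots$ of $x$ under $S$ with disjoint supports. The elements $x_i^{-1}x$ generate an abelian group of rank $\lfloor n/m\rfloor-1$, so $n<m(r+2)$.
\end{proof}

To count simple factors of different characteristics we need commutators whose orders share a prime.

\begin{lemma}\label{l-prime}
Let $S$ be simple, and let $x\in\Aut S$ have prime order. Then the order of some element of $I_S(x)$ is divisible by a bounded prime.
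\end{lemma}

\begin{proof}
This is clear if $|S|$ is bounded. In an alternating group, take the commutator of $x$ with a $3$-cycle that it does not centralize. For Lie type in characteristic $p\le3$, Proposition~\ref{p-lie} yields a nontrivial $p$-element of $I_S(x)$, unless $|S|$ is bounded or we are in the exceptional case of that proposition. For that exceptional case, and for Lie type with $p\ge5$, we prove by induction on $|S|$ that the prime can be taken to be $2$ or $3$. If $x$ is an involution, this follows from Glauberman's $Z^*$-theorem \cite{gl}. So let $x$ have odd order.

\medskip
\emph{Case 1: $x$ normalizes no proper parabolic subgroup.} This includes the exceptional case. We follow Gow \cite{gow}. Let $s\in S$ be a semisimple element of order $2$ or $3$. By the orthogonality relations, the number of $g\in S$ with $[g,x]\in s^S$ is
\begin{equation}\label{e-gow}
\sum_\chi|\tilde\chi(x)|^2\,\omega_\chi,\qquad \omega_\chi=|s^S|\,\overline{\chi(s)}/\chi(1).
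\end{equation}
Here $\chi$ runs over the $x$-invariant irreducible characters of $S$, and $\tilde\chi$ is an extension of $\chi$ to $S\langle x\rangle$.

Every $\chi$ other than the Steinberg character $\St$ lies in the principal $p$-block \cite{hum}. For these, $\omega_\chi\equiv|s^S|\equiv0$ modulo a fixed prime ideal over $p$. On the other hand, $\St(1)=|S|_p$ and $\St(s)=\pm|C_S(s)|_p$, so $\omega_{\St}$ is an integer prime to $p$. By the Solomon--Tits theorem, $\St$ is afforded by the only nonzero reduced homology group of the building. Since $x$ stabilizes no simplex, the Hopf trace formula gives $|\widetilde{\St}(x)|=1$. Hence \eqref{e-gow} is nonzero.

\medskip
\emph{Case 2: $p\ge5$ and $S$ is $PSL_2(q)$ or $PSU_3(q)$.} Choose a Sylow $p$-subgroup $U$ not normalized by $x$. Then $Z(U)$ and $Z(U)^x$ are opposite root subgroups $\{u(a)\}$ and $\{u^-(a)\}$ of a subgroup $SL_2(q)$ or $PSL_2(q)$. As $x$ is semilinear, $u(a)^x=u^-(\lambda a^\phi)$ for some $\lambda\in\F_q^*$ and a field automorphism $\phi$ of odd order. In $SL_2(q)$ the commutator $[u(a),x]$ has trace $2-\lambda aa^\phi$. The endomorphism $a\mapsto aa^\phi$ of $\F_q^*$ has kernel $\{\pm1\}$, so its image is the group of squares.

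If $\lambda$ is a square, we obtain a commutator of trace $1$, whose order is divisible by $3$.

Suppose that $\lambda$ is a non-square. Let $g$ generate a torus of $SL_2(q)$ whose order $q\pm1$ is divisible by $4$. Then $h=-g$ is a non-square in this torus. We have $(h+1)^2=(2+\tr h)h$ and $\det(h+1)=2+\tr h\ne0$. If $2+\tr h$ were a square $\sigma^2$, then $(h+1)/\sigma$ would be a square root of $h$ in the torus. Thus $2-\tr g$ is a non-square, and some commutator has the same trace as $g$. Its image in $PSL_2(q)$ has even order.

\medskip
\emph{Case 3: $p\ge5$, the building has rank at least $2$, and $x$ normalizes a proper parabolic subgroup.} We claim that $x$ normalizes a proper parabolic subgroup $P$ and moves one of the Borel subgroups in $P$. This is clear if $x$ normalizes no Borel subgroup. If $x$ normalizes a Borel subgroup and permutes the types nontrivially, then $S$ has type $D_4$, and we take the $P$ given by the three end nodes. Otherwise $x$ preserves types and fixes some, but not all, chambers. By connectedness, a fixed chamber is adjacent to one that is not fixed, and we take the stabilizer of their common panel.

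So $x$ acts nontrivially on the central quotient of $O^{p'}(P/O_p(P))$, which is a direct product of smaller simple groups of Lie type in characteristic $p$. If $x$ moves a factor, then its commutator with an involution of that factor is an involution. If not, we use induction.
\end{proof}

\begin{proposition}\label{p-semi}
Let $A$ act on a direct product of simple groups and satisfy $(*_r)$. Let $\mathcal S$ be the set of simple factors not centralized by $A$. Then
\begin{enumerate}
\item[\rm(a)] $|\mathcal S|=O(r)$;
\item[\rm(b)] every large factor is normalized by $A$, which induces on it a semiregular subgroup of $PGL_2(q)$;
\item[\rm(c)] for each prime $p$, the sum of $\rk_pS$ over the factors $S\in\mathcal S$ that are not large is $O(r^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Factors moved by $A$ are handled as in \cite{agks1}. An orbit of length $k\ge2$ yields $k-1$ independent commuting involutions $[u,a]$, where $u$ is an involution in one factor. So at most $2r$ factors are moved. If $S^a\ne S$, then any $H\le S$ is a projection of $\langle I_H(a)\rangle$, whence $\rk S\le r$. Since $\rk PSL_2(p^e)\ge e$, part (b) now follows from Lemma~\ref{l-psl}.

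For each $S\in\mathcal S$ normalized by $A$, choose $x_S\in A$ inducing on $S$ an automorphism of prime order. Commutators taken in different factors commute. Hence, for every prime $p$, at most $r$ of the sets $I_S(x_S)$ contain an element of order divisible by $p$, and
\begin{equation}\label{e-add}
\sum_S\rho_p(S,x_S)\le r.
\end{equation}
The first assertion and Lemma~\ref{l-prime} give (a).

In (c), factors of $p$-rank $O(r)$ contribute $O(r^2)$ in total, by (a). This accounts for the moved factors, those of bounded order, and the groups $PSL_2(q)$ that are not large. It also accounts for the other groups of Lie type in characteristic different from $p$. Indeed, these are sections of linear groups of degree $O(d)$ in their own characteristic, and $d=O(r)$ by Proposition~\ref{p-lie}.

For the remaining groups of Lie type, $\rk_pS\le Ne=O((de)^2)$. The sum of the numbers $de$ is $O(r)$ by (a), \eqref{e-add} and Proposition~\ref{p-lie}. For alternating groups, $\rk_pS$ is at most the degree. The sum of the degrees is $O(r^2)$ by (a), \eqref{e-add} and Lemma~\ref{l-alt}.
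\end{proof}

In view of \eqref{e-gl}, the case of one factor is the first assertion of Theorem~D. The converse is proved in \S\,\ref{s-ex}.

\section{Chief factors}\label{s-chief}

A single element may act on a large irreducible module with small commutator space. We show that this cannot happen for subgroups of the following kinds.

\begin{definition*}
A subgroup $W$ of $H$ is \emph{admissible} if either $W$ is a Carter subgroup of $H$, or $W=\langle\mathcal X\cap P\rangle$, where $P$ is a Sylow $\ell$-subgroup of $H$ for a prime $\ell$ and $\mathcal X$ is a normal subset of $H$ whose elements satisfy $x^\ell=1$.
\end{definition*}

In the second case, Sylow's theorem shows that the conjugates of $W$ are exactly the maximal $\ell$-subgroups generated by elements of $\mathcal X$. If $N$ is normal in $H$, then an element of $\mathcal X\cap PN$ is conjugate under $N$ to an element of $\mathcal X\cap P$. These remarks and Theorem~\ref{t-vd} show that admissible subgroups are pronormal, and that they remain admissible in intermediate subgroups and in homomorphic images. Every nontrivial Sylow subgroup contains a nontrivial admissible subgroup.

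\begin{lemma}\label{l-perm}
Let $H$ act transitively on a set, and let $W$ be admissible in $H$. Then either $W$ moves more than half of the points, or $W$ fixes all points and $N_H(W)$ is transitive.
\end{lemma}

\begin{proof}
If $W$ acts nontrivially, apply Theorem~\ref{t-pr}. If $W$ lies in the kernel $B$ of the action, then pronormality gives $H=BN_H(W)$.
\end{proof}

\begin{lemma}\label{l-big}
Let $S$ be simple, $S\le H\le\Aut S$, and let $W\ne1$ be admissible in $H$. Then $|w^S|\ge|S|^\delta$ for some $w\in W$.
\end{lemma}

\begin{proof}
If $S$ has bounded order or bounded Lie rank, then all its proper subgroups have index at least $|S|^\delta$, so any $w\ne1$ will do.

Let $S$ be alternating of large degree $n$. By Lemma~\ref{l-perm}, $W$ moves more than $n/2$ points. By averaging, some $w\in W$ moves $m\ge n/4$ points. A fixed-point-free permutation of $m$ points has centralizer of order at most $m^{m/2}$. Hence $|w^S|\ge m!/(2m^{m/2})\ge|S|^\delta$.

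Let $S$ be classical of large dimension $n$, and apply Lemma~\ref{l-class} with $k=\lfloor n/200\rfloor$. We are done unless every $w\in W$ is induced by an isometry $\hat w$ with
\begin{equation}\label{e-small}
\dim[M,\hat w]\le3n/100.
\end{equation}
Assume this. Any isometry inducing $w$ is a scalar multiple of $\hat w$. It therefore equals $\hat w$ if it is unipotent, or if its fixed space has dimension greater than $n/2$. In particular, the $\hat w$ form a group $\hat W\cong W$.

Suppose that $W=\langle\mathcal X\cap P\rangle$. Take $1\ne x\in\mathcal X\cap P$ and put $\nu=\dim[M,\hat x]$. There is a nondegenerate $\hat x$-invariant subspace $M_1$ of dimension at most $2\nu$ on whose orthogonal complement $\hat x$ is trivial. Choose $i$ with $3n/100<i\nu\le6n/100$. Then $M$ contains an orthogonal sum of $i$ isometric copies of $M_1$. By Witt's lemma, each copy supports a conjugate of $\hat x$. The conjugating elements can be taken in the quasisimple group, after adjusting them on the complement of $M_1$. These $i$ conjugates commute, so their images in $H$ lie in a conjugate of $W$, which we may take to be $W$. Their product has commutator space of dimension $i\nu$, contrary to \eqref{e-small}.

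Suppose that $W$ is a Carter subgroup. Write $\hat W=W_p\times W_{p'}$, where $p$ is the characteristic. Then $M$ is the orthogonal sum of $M_0=C_M(W_{p'})$ and $[M,W_{p'}]$. Averaging the Brauer character over $W_{p'}$ and using \eqref{e-small}, we obtain $\dim M_0\ge94n/100$. Let $Y$ be the quasisimple classical group of $M_0$, acting trivially on $[M,W_{p'}]$. It is centralized by $W_{p'}$, and $W_p$ normalizes one of its Sylow $p$-subgroups $U$. So $U\hat W$ is nilpotent. Since $W$ is self-normalizing, the image of $U\hat W$ in $H$ equals $W$. But a regular unipotent element of $U$ violates \eqref{e-small}.
\end{proof}

We can now prove Theorem~E in a stronger form.

\begin{theorem}\label{t-lin}
Let $H\le GL(V)$ be a finite irreducible group, and let $W\ne1$ be admissible in $H$. Then $\dim[V,W]\ge\delta\dim V$.
\end{theorem}

\begin{proof}
Over the algebraic closure, $V$ is a direct sum of faithful irreducible modules. So we may assume that the field is algebraically closed. Choose a system of imprimitivity $V=V_1\oplus\dots\oplus V_t$ with $t\ge1$ maximal.

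If $W$ moves some $V_i$, then it moves more than half of them. An orbit of length $k\ge2$ contributes at least $(k-1)\dim V_1$ to $\dim[V,W]$, so $\dim[V,W]\ge\frac14\dim V$. Otherwise $N_H(W)$ is transitive on the $V_i$ by Lemma~\ref{l-perm}, and $\dim[V,W]=t\dim[V_1,W]$. We may then replace $H$ by the group induced on $V_1$ by its stabilizer. Thus we may assume that $H$ is primitive, so that its abelian normal subgroups are scalar.

If $W$ centralizes the generalized Fitting subgroup $F^*(H)$, then $W\le Z(F^*(H))$ is scalar and $[V,W]=V$.

Suppose that $W$ does not centralize the Fitting subgroup $F$. The class of $F$ is at most $2$, since otherwise the penultimate nontrivial term of its lower central series would be abelian and non-scalar. Hence each non-scalar $f\in F$ is conjugate to $\lambda f$ for a scalar $\lambda\ne1$. It follows that $\dim[V,f]\ge\frac12\dim V$ for all $f\in F\setminus\{1\}$. Some such $f$ has the form $(w^g)^{-1}w$ with $w\in W$, so $\dim[V,w]\ge\frac14\dim V$.

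Finally, suppose that $W$ does not centralize a component $L$ of $H$. The product of all components acts homogeneously on $V$, so $[V,L]=V$. It suffices to find $w\in W$ such that $L$ lies in a subgroup generated by boundedly many conjugates of $w$.

If $W$ normalizes $L$, then its image in $\Aut(L/Z(L))$ is nontrivial and is admissible in the image of $LW$. We apply Lemmas~\ref{l-big} and~\ref{l-ls}. If $L^w\ne L$ for some $w\in W$, we use a device from \cite[\S\,3]{agks2}. Let $L=\langle a,b\rangle$ and $J=\langle w,w^a,w^b,w^{ab}\rangle$. Then $J$ contains
$$[a,w][b,w][ab,w]^{-1}=[a,b].$$
The elements $[a,w]$ and $[b,w]$ of $J$ act on $L$ as $a^{-1}$ and $b^{-1}$ do. So $J$ contains the normal closure of $[a,b]$ in $L$, which is $L$.
\end{proof}

\begin{proposition}\label{p-mu}
Suppose that $(*_r)$ holds, and let $\Gamma=G\rtimes A$ and $K=[G,A]$. There is a positive integer $\mu=O(r)$ such that
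\begin{enumerate}
\item[\rm(a)] $\dim V\le\mu\dim[V,A]$ for every abelian chief factor $V$ of $\Gamma$ in $K$ not centralized by $K$;
\item[\rm(b)] if a chief factor of $\Gamma$ in $K$ is a product of $t$ simple groups, then at least $t/\mu$ of them are not centralized by $A$.
\end{enumerate}
If $A$ is a Carter subgroup or a Sylow subgroup of $G$, then one can take $\mu=O(1)$.
\end{proposition}

\begin{proof}
Let $H$ be a group of automorphisms of a product of simple groups that is transitive on the factors. By Lemma~\ref{l-perm}, a nontrivial admissible subgroup of $H$ centralizes fewer than half of the factors. Together with Theorem~\ref{t-lin}, this proves the last assertion, because $A$ acts nontrivially on the chief factors in question.

In general, let $x$ be a power of some $a\in A$. Suppose that $x$ induces an automorphism of prime order $\ell$ on a $G\langle a\rangle$-invariant section, and let $H$ be the group induced there by $G\langle a\rangle$. Let $\mathcal X$ be the image of $x^G$, which is a conjugacy class of $H$. Let $W=\langle\mathcal X\cap P\rangle$, where $P$ is a Sylow $\ell$-subgroup containing the image of $x$. Then $W$ is generated by the images of $x$ and of a subset of $I_G(x)$. So $\gen W\le r+1$, and by the Burnside basis theorem
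\begin{equation}\label{e-w}
\text{$W$ is generated by $r+1$ conjugates of the image of $x$.}
\end{equation}

(a) If $V$ is not homogeneous as a $G$-module, then $A$ permutes its homogeneous components transitively, and $\dim[V,A]\ge\frac12\dim V$. Otherwise choose $a\in A$ such that $[G,a]$ acts nontrivially on $V$. By homogeneity, $[G,a]$, and hence $a$, acts nontrivially on every $G\langle a\rangle$-composition factor $V'$ of $V$. Choose $x$ as above for the section $V'$. By Theorem~\ref{t-lin} and \eqref{e-w},
$$\delta\dim V'\le\dim[V',W]\le(r+1)\dim[V',a].$$
Summing over the factors $V'$ gives $\delta\dim V\le(r+1)\dim[V,a]$.

(b) If $G$ is intransitive on the simple factors, then $A$ permutes the $G$-orbits transitively and normalizes no factor. Otherwise choose $a=x$ inducing an automorphism of prime order on the chief factor. By the first paragraph and \eqref{e-w}, $x$ fails to centralize at least $t/(2r+2)$ factors.
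\end{proof}

\section{The general case and Carter subgroups}\label{s-main}

We keep the notation of Proposition~\ref{p-mu}. Let $R$ be the soluble radical of $K$, and let $M/R=S_1\times\dots\times S_t$ be the socle of $K/R$. This is a direct product of chief factors of $\Gamma$.

\begin{lemma}\label{l-split}
If $S_i$ is large, then $S_i=LR/R$ for a component $L$ of $K$.
\end{lemma}

\begin{proof}
Let $L$ be the last term of the derived series of the preimage of $S_i=PSL_2(p^e)$. It is perfect and subnormal in $K$, so it suffices to show that $[L,R]=1$. By the three subgroups lemma, it is enough to show that $L$ centralizes each chief factor $V$ of $\Gamma$ in $R$.

Suppose that it does not. Then $C_L(V)\le R$, since otherwise the perfect group $L/C_L(V)$ would be soluble. Replacing $S_i$ by a conjugate, we may assume that some $a\in A$ does not centralize $S_i$. By Proposition~\ref{p-semi}(b), $a$ normalizes $S_i$. The proper subgroup $C_{S_i}(a)$ has index at least $|S_i|^\delta$. By Lemma~\ref{l-ls}, $L$ has a subgroup $J$ with $JR=LR$ that is generated by boundedly many elements $(a^g)^{-1}a^h$.

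As $\dim[V,a]\le r$, the space $V_1=[V,J]$ has dimension $n=O(r)$, with a constant independent of $c$. The group $C_J(V_1)/C_J(V)$ is abelian, so $C_J(V_1)$ is soluble. Hence $S_i$ is a section of $GL(V_1)$. If $V$ has characteristic other than $p$, then $e=\rk_pS_i\le2n$. If $V$ has characteristic $p$, then a Zsigmondy prime divisor of $p^{2e}-1$ divides $|GL_n(p)|$, so $2e\le n$. Both conclusions contradict $e>cr$ when $c$ is large enough.
\end{proof}

The following statement contains Theorem~A, Theorem~B(a), and Corollary~C(b). The estimates there involving $l$ follow by adding the rank of $E$.

\begin{theorem}\label{t-main}
The group $K/E$ has rank $O(\mu r^2\log 2r)$, and $E$ has $O(\mu r)$ components. Each of them is normalized by $A$, which induces on its central quotient a semiregular subgroup of $PGL_2(q)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l-split}, $ER/R$ is the product of the large $S_i$. Apply Proposition~\ref{p-semi} to $M/R$. Its part (b) gives the last assertion. The simple factors within one chief factor are isomorphic. So its parts (a) and (c), together with Proposition~\ref{p-mu}(b), give
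$$t=O(\mu r)\qquad\text{and}\qquad\rk_p(M/ER)=O(\mu r^2)\quad\text{for every prime }p.$$

Each $S_i$ that is not large has rank $O(r^2)$. For a group of Lie type, $|\Out S_i|=O(de)$, while $d$ and $e$ are $O(\rk S_i)$. Hence $|\Out S_i|\le(2r)^{O(1)}$ for all $S_i$ that are not large. All conjugates of $A$, and hence $K$, normalize each large $S_i$ and induce on it elements of $PGL_2(q)$.

Therefore $K/M$ is an extension of a subgroup of a direct product of $t$ groups, each of bounded rank and of order at most $(2r)^{O(1)}$, by a subgroup of $\mathrm{Sym}(t)$. It follows that $\rk_p(K/M)=O(\mu r)$ and that $K/R$ has composition length $O(\mu r\log 2r)$. Proposition~\ref{p-sol} now gives $\rk_pR=O(\mu r^2\log 2r)$. Adding the three estimates for $\rk_p$ and using \eqref{e-gl} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm C(a)}]
The simple composition factors of $G$ are $\pi'$-groups. The groups $PGL_2(q)$ and $PSL_2(q)$ have the same prime divisors, so $A$ centralizes $E$. Then $[G,A]$ centralizes $E$ too, and $E=1$.
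\end{proof}

\begin{proof}[Proof of Theorem~{\rm B(b)}]
Let $L$ be a component of $E$, and let $S=L/Z(L)=PSL_2(q)$ with $q=p^e$. As $G=\langle A^G\rangle$, the subgroup $L$ is normal in $G$, and $G$ induces on $S$ a group $\bar G$ with $S\le\bar G\le PGL_2(q)$. The image $\bar A$ of $A$ is a semiregular Carter subgroup of $\bar G$.

The centralizer of a nontrivial element of $Z(\bar A)$ lies in a dihedral group of order $2(q+1)$, and so $\bar A$ lies in this group. A semiregular cyclic subgroup is normalized by a dihedral subgroup of $S$, so $\bar A$ is not cyclic. Being nilpotent, $\bar A$ is a dihedral $2$-group. Being self-normalizing, it is a Sylow $2$-subgroup of $\bar G$. So no involution of $\bar G$ fixes a point, which forces $\bar G=S$ and $q\equiv3\pmod4$. If $q\equiv3\pmod8$, then $\bar A$ is a four-group with normalizer of order $12$. Hence $q\equiv7\pmod8$.

Since $\bar G=S$ for every $L$, we have $G=EC_G(E)$. Each $I_S(\bar A)$ contains the central involution of $\bar A$, so $E$ has at most $r$ components.

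Now $e$ is odd and $p\equiv7\pmod8$. We may take $\bar A\le PSL_2(p)$, dihedral of order $(q+1)_2$. Suppose that $(q+1)_2>2r$. Then $\bar A$ has $k=r+2$ distinct involutions
$$a_i\colon z\mapsto\frac{\alpha_iz+\beta_i}{\gamma_iz+\delta_i}\qquad(i=1,\dots,k)$$
with coefficients in $\F_p$. Their fixed points over $\F_{p^2}$ are the roots of the irreducible quadratics $f_i(z)=\alpha_iz+\beta_i-z(\gamma_iz+\delta_i)$. An involution is determined by its fixed points, so the $f_i$ are pairwise coprime. Let $\F_q=\F_p(\xi)$, and put
$$\eta_i=\frac1{\xi^{a_i}-\xi}=\frac{\gamma_i\xi+\delta_i}{f_i(\xi)}.$$
A linear relation over $\F_p$ among the $\eta_i$ gives a polynomial of degree less than $2k\le e$ vanishing at $\xi$. This polynomial is zero, and reduction modulo each $f_i$ shows that the relation is trivial.

In the coordinate $1/(z-\xi)$, the involution $a_i$ interchanges $\infty$ and $\eta_i$. It inverts the stabilizer of these two points in $S$, which has odd order. So this stabilizer lies in $I_S(a_i)$. In particular, $I_S(\bar A)$ contains the maps $z\mapsto4(z-\eta_i)+\eta_i$. They generate a split extension of an $\F_p$-space of dimension $k-1=r+1$ by a group of scalars. Such a group is not $r$-generated, a contradiction.
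\end{proof}

\section{Examples}\label{s-ex}

We first show that all the exceptions occur. Special cases of the next lemma were proved by other means in \cite[\S\,5]{agks1} and \cite[\S\,6]{agks3}.

\begin{lemma}\label{l-ex}
Let $S=PSL_2(q)$, and let $x\in PGL_2(q)$ fix no point of the projective line. Then every subgroup $J$ generated by a subset of $I_S(x)$ is $3$-generated.
\end{lemma}

\begin{proof}
By Dickson's list of subgroups \cite[II.8.27]{hup}, a subgroup of $S$ fixing no point is $2$-generated. So we may choose a coordinate in which $J$ fixes $\infty$ and $x$ maps $0$ to $\infty$. If $y\in x^S$ and $y^{-1}x\in J$, then $y$ also maps $0$ to $\infty$. Write
$$x\colon z\mapsto a-b/z,\qquad y\colon z\mapsto a'-b'/z.$$
Conjugacy gives $a^2/b=a'^2/b'$, and $y^{-1}x$ is the map $z\mapsto(b/b')(z-a')+a$.

If $a=0$, then $a'=0$ and $J$ is cyclic. Otherwise we rescale so that $a=1$. The generators of $J$ then have the form $z\mapsto\alpha^2z+1-\alpha$, where $\alpha=1/a'$. Let $F_1$ be the field generated by the elements $\alpha$ that occur, and $F_0$ the field generated by their squares. Then $[F_1:F_0]\le2$. The translations in $J$ form an $F_0$-subspace of $F_1$, so they are generated by two elements as a $J$-module. The quotient of $J$ by the translations is cyclic.
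\end{proof}

\begin{example}
Let $A$ be a semiregular subgroup of $PGL_2(q)$. A subset of $I_S(A)$ is a union of subsets of the $I_S(x)$ with $x\in A$, so $(*_r)$ holds with $r=3|A|$. This completes the proof of Theorem~D. If $q\equiv7\pmod8$, then a Sylow $2$-subgroup of $PSL_2(q)$ is a semiregular Carter subgroup of order $(q+1)_2$. For a fixed prime $p\equiv7\pmod 8$ and $q=p^e$ with $e$ odd, this order is constant while the rank tends to infinity with $e$.
\end{example}

The remaining examples come from one construction.

\begin{lemma}\label{l-wr}
Let $Q$ be a $p$-group, $p$ odd, with an automorphism $x$ of order $2$, and let $D=Q\langle x\rangle$. Suppose that $Z\le C_Q(x)$ is normal in $Q$ and that $\rk(Q/Z)\le n$. Then
\begin{enumerate}
\item[\rm(a)] the subgroup $\langle x\rangle$ of $D$ satisfies $(*_n)$;
\item[\rm(b)] if $G=D\wr C_n$ and $x_1$ is the copy of $x$ in the first factor, then the subgroup $A=\langle x_1\rangle$ of $G$ satisfies $(*_{4n})$, and $[G,A]$ contains the direct product of $n$ copies of $[Q,x]$.
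\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J$ be generated by a subset of $I_D(x)=I_Q(x)$. Then $x$ inverts the generators and so inverts $J/\Phi(J)$. Hence $J\cap Z\le\Phi(J)$ and $\gen J\le n$.

(b) The last assertion holds because $[G,A]$ is normal in $G$. A subgroup generated by elements $yx_1$, with $y\in Y\subseteq x_1^G$, has index at most $2$ in $H=\langle Y,x_1\rangle$. By Schreier's formula it suffices to show that $\gen H\le2n$.

Every conjugate of $x_1$ lies in one factor of the base group. So $H$ is a direct product of at most $n$ groups $J_i\langle y_i\rangle$, where $y_i$ is a conjugate of $x_1$. By (a) and the Burnside basis theorem, $J_i$ is generated by elements $u_{i1},\dots,u_{in}$ inverted by $y_i$. Put $u_j=\prod_iu_{ij}$. Then $[u_j,y_i]=u_{ij}^{-2}$, so the $u_j$ and the $y_i$ generate $H$.
\end{proof}

\begin{example}
Let $Q$ be the free group of class $2$ and odd exponent $p$ on $n$ generators, let $x$ invert the generators, and let $Z=Q'$. Then $[Q,x]=Q$ has rank at least $\binom n2$.

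In $D$, the subgroup $\langle x\rangle$ is a Sylow subgroup, and $C=Z\times\langle x\rangle$ is a Carter subgroup with $I_D(C)=I_D(x)$. So the exponent $2$ in Theorem~B and Corollary~C(b) is best possible. The soluble group $G=D\wr C_n$ satisfies $(*_{4n})$ with $\rk[G,A]\ge n\binom n2$. So the exponent $3$ in Theorem~A and Corollary~C(a) is best possible.
\end{example}

\begin{remark}\label{r-log}
Let $H$ be a $p$-group of rank $k$, with $p$ odd, and let $\tilde H$ be a covering group with kernel the Schur multiplier $Z$. Put
$$Q=(\tilde H\times\tilde H)/\{(z^{-1},z)\mid z\in Z\},$$
and let $x$ interchange the two factors. The subgroup $[Q,x]$ contains the image of $\tilde H'\times1$, and therefore a copy of $Z$ centralized by $x$. Lemma~\ref{l-wr} applies with $n=2k$. Consequently, deleting the logarithm from Theorem~A or from Corollary~C(b) would give $\rk Z=O(k^2)$. The best published bound known to us is $O(k^2\log 2k)$, due to Lubotzky and Mann \cite{lm}.
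\end{remark}

\end{document}
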